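# HALCYON: Pauli Networks Approaching Half a CNOT per String for Fermionic Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli-based compilers such as PHOENIX, Rustiq and Symphony search greedily for Clifford gates that simplify many Pauli strings at once, with no guarantee of being near optimal. This paper introduces HALCYON, a family of exact, ancilla-free constructions for fermionic programs with proved gate counts. Every two-body program with $m$ quartic strings on $n$ modes compiles to $m/2+O(n^{15/4}\log n)$ CNOTs, while every Pauli network for it needs at least $(m-2n)/3$. For UCCSD on a line, we obtain $m/2+O(n^3)$ CNOTs or $m/4+O(n^3)$ SU(4) gates, in depth $O(n^3)$. For small molecules, we give closed-form circuits with five CNOTs per double excitation plus lower-order terms. On the sixteen UCCSD benchmarks of PHOENIX, the formula gives 7.0% of the naive CNOT count in geometric mean, against the 19.53% reported for PHOENIX. A variant that keeps every excitation intact gives 10.3%.

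## I. Introduction

Molecular simulation is a central target for near-term quantum computers, and two-qubit (2Q) gates dominate its cost. A Trotter step and a unitary coupled-cluster singles and doubles (UCCSD) ansatz both have the form
$$\prod\nolimits_j e^{-i\theta_jP_j},$$
where the $P_j$ are Pauli strings. As in PHOENIX [1], the compiler may choose the order of the factors and must then implement the product exactly.

Naive synthesis spends $2(w-1)$ CNOTs on a string of weight $w$. PHOENIX simplifies groups of strings together in binary symplectic form (BSF) and removes about 80% of these gates on UCCSD. More than two CNOTs per string remain on average.

Fermionic programs allow much less. Their strings are products of two or four Majorana operators. A single qubit can carry two quartic strings that differ in one factor, and a single CNOT can replace both by new ones. The task is to arrange the program so that almost every gate does this. Our contributions are as follows.

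1. We compile every two-body fermionic program with $m/2+o(n^4)$ CNOTs (Theorem 1).
2. For UCCSD we reach the same rate on a line, and a quarter of a gate per string in the SU(4) instruction set architecture (ISA), in cubic depth (Theorem 2).
3. We give UCCSD circuits whose closed-form counts are small at benchmark sizes (Theorem 3).
4. We prove that no Pauli network improves on the rates in items 1 and 2 by more than a factor of $3/2$ (Theorem 4).

Overall, HALCYON needs 2.8 times fewer CNOTs than PHOENIX on the UCCSD suite of [1], in geometric mean. No experiments were run. Every number below is evaluated from a proved formula or taken from the literature.

## II. Related Works

**Based on greedy Clifford search.** Schmitz et al. [2] view synthesis as a walk through Pauli frames. Rustiq [3] defines Pauli networks, the model used here, and grows them greedily. PHOENIX [1] simplifies BSF tableaux group by group. Its successor Symphony [4] uses one global tableau and reports 1.17–1.58 times fewer 2Q gates than earlier compilers on HamLib. The idea that one gate can serve several strings comes from this line of work. These compilers accept arbitrary Pauli programs, whereas ours requires fermionic structure.

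**Based on excitation circuits and swap networks.** A double excitation on four qubits takes 13 CNOTs [5], [6], recently improved to 12 [7], or 1.5 per string. Consecutive terms can share gates [6], [8]. Fermionic swap networks [9], [10] give cubic depth for UCCSD on a line, and Majorana versions appear in [11], [12]. We use the one-CNOT Majorana swap of [12]. Our long kernel in Section IV-D is the Gray-code core of the 13-CNOT circuit.

**Based on parity networks.** For diagonal strings [13], the constructions of [14] approach one CNOT per term with all-to-all connectivity. That is the limit of the model, because a CNOT changes only one parity. We pass this limit by also placing anticommuting strings on one qubit, or by renewing a string on both qubits of a gate.

## III. Frame and Majorana Formalism

Pauli strings are taken up to phase, that is, as BSF vectors. Single-qubit (1Q) gates are free. After a Clifford circuit $U$, the *pull-back* of $\sigma$ is $U^\dagger\sigma U$. The *frame* of qubit $k$ is the set of pull-backs of $X_k,Y_k,Z_k$. A string is *exposed* when it belongs to a frame.

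A *Pauli network* for a program is a circuit of CNOTs and 1Q Cliffords that exposes each string at some time [3]. It is *closed* if its product is the identity. If $UPU^\dagger=\pm\sigma_k$, then
$$e^{\mp i\theta\sigma_k}U=Ue^{-i\theta P}.$$
Inserting one 1Q rotation per string into a closed network therefore implements the product exactly, for all angles, in the order of insertion. All networks that we construct are closed.

For commuting Paulis, let $C(P,Q)=\frac12(I+P+Q-PQ)$. The gate $C(\sigma_k,\tau_l)$ costs one CNOT. If its axes $\sigma_k,\tau_l$ pull back to $P,Q$, it updates the two frames by
$$\{P,A,AP\}\to\{P,AQ,APQ\},\qquad \{Q,B,BQ\}\to\{Q,BP,BPQ\}.\tag{1}$$

Under the Jordan–Wigner (JW) encoding, mode $k$ has Majorana operators
$$x_k=Z_1\cdots Z_{k-1}X_k,\qquad y_k=Z_1\cdots Z_{k-1}Y_k.$$
We call these *tokens* and say that *cell* $k$ initially holds $x_k$ and $y_k$. Since $x_ky_k\propto Z_k$ and $y_kx_{k+1}\propto X_kX_{k+1}$, the gates $e^{i\pi Z_k/4}$ and $e^{i\pi X_kX_{k+1}/4}$ transpose neighbouring tokens. Thus:

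- A *swap* of any two tokens in adjacent cells costs one nearest-neighbour CNOT.
- A permutation of tokens costs at most its number of inversions.
- After any swaps, $Z_k$ pulls back to the product of the two tokens in cell $k$.

A *two-body program* consists of $m$ distinct products of four tokens, together with any products of two. The latter cost $O(n)$ swaps each, or $O(n^3)$ in total. Any other encoding by $2n$ anticommuting Paulis on $n$ qubits differs from JW by a Clifford. A Clifford costs $O(n^2)$ CNOTs [15], hence $O(n^3)$ on a line, so the asymptotic results hold for all such encodings.

The program $\mathrm{UCCSD}(o,v)$ has $o$ occupied and $v$ virtual modes per spin, so $n=2(o+v)$. The modes are ordered as occupied $\alpha$, virtual $\alpha$, occupied $\beta$, virtual $\beta$. We call these four intervals *classes*. Each spin-conserving single excitation $i\to a$ contributes $x_ix_a$ and $y_iy_a$. Each spin-conserving double excitation contributes the eight products of one token from each of its four modes that contain an odd number of $y$'s. The number of doubles is
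$$D=o^2v^2+2\binom o2\binom v2,\qquad m=8D.$$

## IV. Our Proposal: HALCYON

### A. Overview

Section IV-B treats arbitrary two-body programs. Section IV-C uses the product structure of UCCSD to work on a line. Section IV-D accepts a rate of $5/8$ CNOT per string in return for small lower-order terms. Section IV-E gives the lower bounds.

### B. Two strings per gate for any two-body program

**Theorem 1.** *Every two-body program has a closed Pauli network with at most $m/2+O(n^{15/4}\log n)$ CNOTs, computable in polynomial time.*

*Proof.* Assume that $n$ is large, and put $r=\lceil n^{1/4}\rceil$ and $K=\lceil n^{1/2}\rceil$.

*Splitting.* A set $L$ of tokens *splits* a quartic string if it contains exactly two of its tokens. A uniformly random $L$ of size $2\lfloor n/2\rfloor$ splits a given string with probability tending to $3/8$. The method of conditional expectations therefore finds an $L$ that splits at least a third of the remaining strings. After $O(\log n)$ repetitions, each string is assigned to one such set. It suffices to expose the $m'$ strings assigned to one $L$ with $m'/2+O(n^{15/4})$ gates.

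*Pairing.* Partition $L$ into groups of size between $r$ and $2r$. Write each string as $tgw$, where $t<g$ lie in $L$ and the *pivot* $w$ is a product of two tokens outside $L$. For each $t$, $w$ and group, pair up the tokens $g$ that occur. If one is left over, give it any partner in its group other than itself and $t$.

Each pair $\{g,g'\}$ gives a *request* of the *hub* $(t;g,g')$ for the pivot $w$. We serve it by exposing $tgw$ and $tg'w$. There are at most $m'/2+O(n^4/r)$ requests.

Each token belongs to $O(nr)$ hubs. Greedy colouring thus divides the hubs into $O(nr)$ *batches* of pairwise disjoint hubs.

*Preparing a batch.* Move $L$ into the first $|L|/2$ cells. For each hub, the operators $gg',tg,tg'$ act on these qubits and pairwise anticommute. They commute with those of the other hubs in the batch. Extending them to a symplectic basis gives a Clifford on these qubits that makes each such triple the frame of its own qubit. This costs $O(n^2)$ gates.

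Run a round-robin tournament on the remaining cells by the circle method, which fixes one token and rotates the others. In $O(n)$ rounds, every pair of tokens outside $L$ shares a cell. Each token moves by at most one cell per round, so a round costs $O(n)$ swaps.

*Serving requests.* In each round, divide the remaining cells into $O(n/K)$ blocks of at most $K$ cells. Let a block hold the pivots $w_1,w_2,\dots$, and set $w_0=I$. A hub is in *state* $k$ if its frame is $\{gg',tgw_k,tg'w_k\}$. All hubs start in state 0. For $l=1,2,\dots$ and each $0\le k<l$, do the following.

1. If $k\ge1$, expose $w_kw_l$ with one CNOT between the two cells. For $k=0$ it is already exposed.
2. For each hub in state $k$ that requests $w_l$, apply the gate whose axes pull back to $gg'$ and $w_kw_l$.
3. Undo step 1.

By (1), step 2 moves the hub to state $l$ and serves its request. Finally, return each hub to state 0 with at most one gate.

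The net effect on the block is a product of commuting operators $C(gg',w_kw_l)$. It telescopes to the identity, because $C(P,Q)C(P,Q')=C(P,QQ')$ for commuting $Q,Q'$. The block costs one gate per request and at most $K^2+n$ further gates.

*Counting.* After the last round, undo the preparation and the token permutation with $O(n^2)$ gates. The overhead of a batch is
$$O\big(n^2+n\cdot(n/K)(K^2+n)\big)=O(n^{5/2}).$$
The total is $m'/2+O(n^4/r)+O(nr\cdot n^{5/2})=m'/2+O(n^{15/4})$. ∎

### C. Scheduling UCCSD on a line

**Lemma 1.** *Suppose cell $k$ holds tokens $A_k,B_k$ for $1\le k\le b$, and the next two cells hold pairs with products $w,w'$. A nearest-neighbour circuit with product $I$ exposes all $2b^2$ strings $wA_jB_k$ and $w'A_jB_k$, using $b(b-1)+O(b)$ CNOTs in depth $O(b)$.*

*Proof.* Call the first $b$ qubits the chain. The two pivot qubits serve only as $Z$-controls of Pauli gates on the chain. Fix their $Z$-eigenvalues $\zeta,\zeta'=\pm1$. The chain then undergoes swaps and Pauli gates, and each Pauli gate changes the signs of some of its tokens.

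Say that $A_j$ has *charge* $w$ if, for all $\zeta,\zeta'$, these Pauli gates have given it the sign $\zeta$ relative to every $B_k$. Define charge $w'$ in the same way with $\zeta'$. When $A_j$ has charge $w$ and shares a cell with $B_k$, the string $wA_jB_k$ is exposed, and likewise for $w'$.

The tokens are independent, so every sign pattern is produced by some Pauli string on the chain. At most $b$ controlled gates therefore give all $A_j$ charge $w$. In the last cell, $X$ or $Y$ flips one chosen token only. In the first cell, $X$ or $Y$ flips all tokens except a chosen one, which has the same effect on relative signs. Hence two controlled gates *recharge* a token in an end cell from $w$ to $w'$, or back.

Keep each $B_k$ in cell $k$. For $j=1,\dots,b$, recharge the $A$-token in cell 1 and move it to cell $b+1-j$ by $b-j$ swaps of $A$-tokens. Each earlier round shifts $A_j$ one cell to the left, so the token moved in round $j$ is $A_j$. Then perform the mirror image of these $b$ rounds, recharging at cell $b$. The token $A_j$ visits:

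- cells $j,\dots,1$ with charge $w$;
- cells $1,\dots,b$ with charge $w'$;
- cells $b,\dots,j$ with charge $w$.

This exposes all the strings with $b(b-1)$ swaps and $2b$ recharges. In each half, a round can run a constant number of steps behind the previous one, so the depth is $O(b)$.

All tokens end where they began, so the swaps alone multiply to a Pauli string. Commute the controlled Paulis to the end of the circuit. Up to 1Q gates, they merge into two controlled Pauli strings and at most one CZ between the pivots. At most $2b+1$ gates undo these.

On a line, the pivot qubits cross the chain a constant number of times by SWAP gates, and wait at the end where recharging takes place. This adds $O(b)$ gates. ∎

The *SU(4) count* of a network is its number of blocks when consecutive gates on the same two qubits are merged.

**Theorem 2.** *On a line, $\mathrm{UCCSD}(o,v)$ has a closed Pauli network with at most $m/2+O(n^3)$ CNOTs, and one with SU(4) count at most $m/4+O(n^3)$. Both have depth $O(n^3)$.*

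*Proof.* We divide the quartic strings into *jobs* of the form in Lemma 1.

- *Opposite spins.* Take occupied modes $i$ of spin $\alpha$ and $j$ of spin $\beta$. Let $A$ be all $x$ or all $y$ tokens of the virtual $\alpha$ class, and choose $B$ likewise in the virtual $\beta$ class. Use the pivots $x_ix_j,\,y_iy_j$ if the two letters differ, and $x_iy_j,\,y_ix_j$ otherwise.
- *Equal spins.* Take modes $i<j$ of one class, with pivots $x_ix_j,\,y_iy_j$. Let $A$ and $B$ be the $x$ and the $y$ tokens of the other class of that spin.

In an equal-spin string, exactly one of the occupied pair and the virtual pair has equal letters. Hence every quartic string lies in exactly one job. A job of length $b$ contains $2b^2$ or $2b(b-1)$ strings of the program, so the terms $b(b-1)$ sum to at most $m/2$.

There are eight choices of $(A,B)$, each arranged once with $O(n^2)$ swaps. There are $O(n^2)$ jobs, each of which fetches its pivots with $O(n)$ swaps. Restoring the token order and exposing the singles costs $O(n^3)$. This proves the CNOT and depth bounds.

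For the SU(4) count, pad $A$ and $B$ to even size with tokens that these jobs do not use. Pack $A$ two to a cell, followed by $B$. The sequence
$$(A_1A_2)(B_1B_2)\to(A_1B_1)(A_2B_2)\to(A_1B_2)(A_2B_1)\to(B_1B_2)(A_1A_2)$$
exchanges two cells, brings all four pairs together, and forms one block. Charge $A$ with $w$ and move all its cells past those of $B$ in this way. Change all charges to $w'$ with $O(b)$ gates, move the cells back, and close the circuit as in Lemma 1. A job takes $2\lceil b/2\rceil^2+O(n)=b^2/2+O(n)$ blocks. Pipelining the exchanges gives it depth $O(n)$. ∎

### D. Closed-form circuits for small molecules

Let $(s,b)$ be $(o,v)$ or $(v,o)$. Put $\epsilon=b\bmod2$, $c=\min(o,v)$ and $d=\max(o,v)$. Define
$$\begin{aligned}
G_0&=2s^2b+7sb+s(s+b-2)+\epsilon s(s+b-1)+2c(c-1)d+(c-1)(c-2),\\
G_9&=9D+G_0,\\
G_5&=5D+G_0+4\epsilon s^2b+2\lfloor b/2\rfloor+c(c-1)\big(2\lfloor d/2\rfloor+2d-2\big).
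\end{aligned}$$

**Theorem 3.** *With all-to-all connectivity and the JW encoding, $\mathrm{UCCSD}(o,v)$ has a closed Pauli network with at most $G_5$ CNOTs. It also has one with at most $G_9$ CNOTs in which the rotations of each excitation are consecutive. The Bravyi–Kitaev (BK) encoding adds at most $2(n-1)$ CNOTs.*

We first describe the components. Write $(k,l)$ for the set of qubits strictly between $k$ and $l$, and $Z_T=\prod_{t\in T}Z_t$. Consider four modes $p,q,u,h$, where $p,q$ both precede or both follow $u,h$. The sixteen products of one token from each mode are
$$X_pX_qX_uX_h\,Z_{(p,q)\cup(u,h)}\,Z_E,\qquad E\subseteq\{p,q,u,h\}.\tag{2}$$
Toggling the membership of $k$ in $E$ exchanges $x_k$ and $y_k$.

For a fixed $p$, we keep the circuit built so far in the form
$$U=N\Delta_TR,\qquad\Delta_T=\prod\nolimits_{t\in T}\mathrm{CZ}(p,t).$$
Here $N$ is the product of the active links and $R$ is the product of the active pairings. Stray phases on control qubits are removed by 1Q gates.

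1. *Links.* We link $q$ by $C(Z_p,X_q)$ and then link $u$ by $C(Z_u,X_p)$. With both active, $N$ pulls back
$$X_u\mapsto X_uX_pX_q,\quad Z_u\mapsto Z_u,\quad Z_p\mapsto Z_pZ_u,\quad Z_q\mapsto Z_pZ_q.\tag{3}$$
We unlink in the reverse order by repeating the gates. Unlinking with $Y$ in place of $X$ leaves a CZ between $p$ and the unlinked qubit. So we may set that qubit's membership in $T$ at no extra cost.

2. *Kernels.* With both links active, a kernel at $h$ applies $C(Z_h,\sigma_u)$, then $\mathrm{CZ}(h,t)$ for each $t$ in a list, and then $C(Z_h,\sigma'_u)$, where $\{\sigma,\sigma'\}=\{X,Y\}$. The *short* kernel has the list $q,p,q$ and costs five CNOTs. The *long* kernel has the list $q,u,q,p,q,u,q$ or $q,p,q,u,q,p,q$ and costs nine.

3. *Pairings.* Pairing $h$ with $h+1$ applies $e^{i\pi X_hX_{h+1}/4}$, so that the two cells hold $x_h,x_{h+1}$ and $y_h,y_{h+1}$. If neither qubit takes part in a link, and $T$ contains both or neither, this gate commutes with $N\Delta_T$. The pairing can then be made or undone with one CNOT.

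**Lemma 2.** *Suppose that $q,u$ are linked, that $p,q,u$ are unpaired, and that*
$$T\setminus\{q,u,h\}=(p,q)\cup(u,h).\tag{4}$$
*Let $t$ range over the eight products of one token from each of $p,q,u$.*

- *A long kernel exposes $t$ times each token of cell $h$, for all $t$. It toggles $h$ in $T$ or leaves $T$ unchanged, as we choose.*
- *A short kernel exposes these products for the four $t$ whose number of $y$'s has a chosen parity. It toggles $h$ in $T$.*

*Proof.* Every gate of a kernel is controlled on $Z_h$. For the short list and the first long list, the product is controlled-$Z_uZ_p$. By (3), moving this through $N$ gives $\mathrm{CZ}(h,p)$, which toggles $h$. For the second long list, the product is trivial.

After the first gate, $X_h$ pulls back through $N\Delta_T$ to an operator of the form (2), by (3) and (4). The choice of $\sigma$ toggles $u$ in $E$, and taking $Y_h$ instead of $X_h$ toggles $h$. By (3), the list entries $q$, $p$ and $u$ toggle $\{p,q\}$, $\{p,u\}$ and $\{u\}$ respectively. The prefixes of the short list thus give the four even subsets of $\{p,q,u\}$, and those of a long list give all eight subsets. Finally, pulling back through $R$ replaces $x_h,y_h$ by the tokens now in cell $h$. ∎

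A long kernel at an unpaired $h$ covers one double excitation. For a pair, we apply a short kernel with odd parity at the $x$-cell and one with even parity at the $y$-cell. These ten gates cover two excitations.

A *pass* applies a toggling kernel at each qubit of an interval in order, short if the qubit is paired and long otherwise. An *outward* pass moves away from $u$ and adds the interval to $T$. An *inward* pass moves toward $u$ and removes the interval from $T$. In either case, if (4) holds at the first kernel, it holds at all of them.

*Proof of Theorem 3.* We first count all gates other than kernels and pairings.

*Opposite-spin doubles.* Name the two $\alpha$ classes $u_1,\dots,u_s$ and $h_1,\dots,h_b$, numbering each away from their common boundary. Name the $\beta$ classes $p_1,\dots,p_s$ and $q_1,\dots,q_b$ in the same way. Then
$$(u_i,h_j)=\{u_1,\dots,u_{i-1},h_1,\dots,h_{j-1}\},$$
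and similarly for $\beta$.

For each $p=p_k$, set $T=\{p_1,\dots,p_{k-1}\}$ with $k-1$ CZ gates. For $l=1,\dots,b$, link $q_l$, perform a sweep, and unlink $q_l$, leaving it in $T$ exactly when $l<b$.

A sweep links each $u_i$ in turn, makes a pass over all the $h_j$, and unlinks $u_i$. Successive passes alternate between outward and inward, starting outward. The order of the $u_i$ depends on $l$:

- For odd $l$, $i$ increases, and $u_i$ is left in $T$ exactly when $i<s$.
- For even $l$, $i$ decreases, and $u_i$ is left out of $T$.

Condition (4) holds at every kernel. After each even sweep, $T$ contains no $\alpha$ qubit. At the end, we empty $T$ with at most $(k-1)+(b-1)+\epsilon(s+b-1)$ CZ gates. Summed over $k$, the links cost $2s^2b+2sb$, and the CZ gates cost at most $s(s+b-2)+\epsilon s(s+b-1)$.

*Singles.* At the start of an odd sweep and at the end of an even sweep, only $q$ is linked and $T\setminus\{q\}=(p,q)$. Qubit $p$ then exposes two of the four products of a token of $p$ with a token of $q$. One $\mathrm{CZ}(p,q)$ exposes the other two. Up to $Z_p$, its only effect is to toggle $q$ in $T$, which unlinking corrects. So the $\beta$ singles cost $sb$.

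For the $\alpha$ singles, the two swaps
$$(x_iy_i)(x_ay_a)\to(x_ix_a)(y_iy_a)\to(x_ay_a)(x_iy_i)$$
exchange two adjacent modes and expose their excitation. In a separate stage, we move all occupied modes past all virtual ones and back. This costs $4sb$.

*Equal-spin doubles.* For each spin, take $p<q$ in the class of size $c$ and $u<h$ in the other class, numbered $1,\dots,d$. For each $p$, start with $T=\varnothing$. Link each later $q$ in increasing order, perform a sweep, and unlink $q$, leaving it in $T$ unless it is last. Then empty $T$. Over all $p$ and both spins, emptying costs $(c-1)(c-2)$.

Here a sweep takes $u=1,\dots,d-1$ in turn. It links $u$, makes a pass over $u+1,\dots,d$, and unlinks $u$, leaving it out of $T$. The pass is outward for odd $u$ and inward for even $u$, so (4) holds. The last pass is a single long kernel, which we choose so that $d\notin T$ afterwards. Each of the $c(c-1)$ choices of spin and $p<q$ uses $2d$ link gates.

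The gates counted so far sum to at most $G_0$. Without pairings, each double takes one long kernel, inside which we insert its eight rotations. This gives $G_9$.

*Adding pairings.* In the opposite-spin stage, keep $\lfloor b/2\rfloor$ adjacent pairs of the $h_j$ paired throughout. This costs $2\lfloor b/2\rfloor$ gates and leaves $\epsilon s^2b$ long kernels.

At the start of each equal-spin sweep, pair $\{d-1,d\},\{d-3,d-2\},\dots$ within $\{2,\dots,d\}$. Undo each pairing just before its smaller member is linked. At those moments $T$ contains both members or neither. Each sweep then has $2\lfloor(d-1)/2\rfloor$ pairing gates and $\lfloor d/2\rfloor$ long kernels.

All other kernels are short, and a long kernel costs four more gates than a short one. Since $\lfloor d/2\rfloor+\lfloor(d-1)/2\rfloor=d-1$, the total is at most $G_5$.

*BK encoding.* Each BK qubit stores the parity of a subtree in a fixed forest on the modes [16]. One CNOT per edge converts between BK and JW, and we convert twice. ∎

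### E. Lower bounds for Pauli networks

**Theorem 4.** *Every Pauli network for a two-body program, closed or not, has at least $(m-2n)/3$ CNOTs. For UCCSD, its SU(4) count is at least $(m-2n)/6$.*

*Proof.* Every Pauli string $P$ is the product of a unique set of tokens. If that set has size $a$, put $\varphi(P)=\binom a2\bmod2$. Products of $a$ and $a'$ tokens with $k$ in common anticommute exactly when $aa'+k$ is odd. Also,
$$\binom{a+a'-2k}2\equiv\binom a2+\binom{a'}2+aa'+k\pmod 2.$$
Hence
$$\varphi(PQ)=\varphi(P)+\varphi(Q)+\langle P,Q\rangle,\tag{5}$$
where $\langle\cdot,\cdot\rangle$ is the symplectic form. Quartic strings are zeros of $\varphi$.

By (5), the three values of $\varphi$ on a frame sum to 1. A frame therefore has two zeros or none. Call a qubit *live* if its frame has two, and let $\Phi$ be the number of live qubits. Consider the four new operators in (1).

- Suppose $\varphi(P)=0$. Exactly one of $AQ,APQ$ is a zero, so at most three new zeros appear. The first qubit stays live and the values on the second are unchanged, so $\Phi$ is unchanged. The case $\varphi(Q)=0$ is symmetric.
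- Suppose $\varphi(P)=\varphi(Q)=1$. All four values flip, so both qubits change status. A qubit contributes two new zeros if it becomes live and none otherwise. The number of new zeros is thus 2 plus the change in $\Phi$.

At most $2\Phi_{\rm start}$ quartic strings are exposed initially. A network with $g$ CNOTs therefore satisfies
$$m\le2\Phi_{\rm start}+3g+(\Phi_{\rm end}-\Phi_{\rm start})\le3g+2n.$$

For the second claim, let $\lambda(P)$ be the parity of the number of $y$ tokens in $P$. This function is linear, and it equals 1 on the quartic UCCSD strings. During a block, the two frames span a fixed space $W$ of 16 vectors. If $\lambda$ vanishes on $W$, the block exposes no such string. Otherwise, the number of vectors in $W$ with $\varphi=0$ and $\lambda=1$ is
$$\tfrac14\Big(16+\sum\nolimits_W(-1)^{\varphi}-\sum\nolimits_W(-1)^{\varphi+\lambda}\Big).$$
Both $\varphi$ and $\varphi+\lambda$ satisfy (5), so each sum factors over the two qubits as $(\pm2)(\pm2)$. A block thus exposes at most six new quartic strings of the program, and at most $2n$ are exposed initially. ∎

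## V. Evaluation

### A. Settings

**Metrics.** We count CNOTs, including all those that close the network. Following [1], a *rate* is the compiled count divided by the naive count.

**Benchmarks.** We identify the sixteen programs in Table I of [1] as $\mathrm{UCCSD}(o,v)$ from their published statistics. The values of $(o,v)$ below reproduce every qubit count $2(o+v)$ and every string count $8D+4ov$. They also reproduce every naive JW count, which by (2) is
$$4ov(o+v)+16o^2v^2(o+v+1)+\tfrac{32}3\tbinom o2\tbinom v2(o+v+5).$$

**Baselines.** The mean rates of TKet, Paulihedral, Tetris and PHOENIX come from Table II of [1]. The Rustiq rates come from the `rcount` column in Table 1 of [3]. That table uses different molecule labels, so we match rows by naive CNOT count and take the better entry when two match. A dash means that the table has no matching row.

### B. Main results

Table I evaluates Theorem 3 with the better order of $(s,b)$.

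**Table I. Logical-level compilation. Paired entries are JW / BK.**

| Benchmark | $(o,v)$ | Strings | Naive | $G_9$ | $G_5$ | $G_5$ rate (%) | Rustiq rate (%) |
|---|---|---|---|---|---|---|---|
| CH2_cmplt | (4,3) | 1488 | 21072 / 19574 | 1841 / 1867 | **1185 / 1211** | **5.6 / 6.2** | – |
| CH2_frz | (3,3) | 828 | 10344 / 10228 | 1073 / 1095 | **823 / 845** | **8.0 / 8.3** | 17.8 / – |
| H2O_cmplt | (5,2) | 1000 | 14360 / 13108 | 1232 / 1258 | **841 / 867** | **5.9 / 6.6** | – |
| H2O_frz | (4,2) | 640 | 8064 / 8004 | 796 / 818 | **516 / 538** | **6.4 / 6.7** | 17.0 / 18.9 |
| LiH_cmplt | (2,4) | 640 | 8064 / 8680 | 796 / 818 | **516 / 538** | **6.4 / 6.2** | 17.0 / 17.0 |
| LiH_frz | (1,4) | 144 | 1616 / 1442 | 183 / 201 | **123 / 141** | **7.6 / 9.8** | 9.9 / 11.9 |
| NH_cmplt | (4,2) | 640 | 8064 / 8004 | 796 / 818 | **516 / 538** | **6.4 / 6.7** | 17.0 / 18.9 |
| NH_frz | (3,2) | 360 | 3896 / 4178 | 470 / 488 | **323 / 341** | **8.3 / 8.2** | 15.0 / 15.4 |

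**Table II. Geometric-mean rates over the sixteen programs. O3 is Qiskit post-optimization.**

| Tetris + O3 | TKet | Paulihedral + O3 | PHOENIX + O3 | HALCYON, $G_9$ | HALCYON, $G_5$ |
|---|---|---|---|---|---|
| 36.73% | 33.07% | 25.72% | 19.53% | 10.3% | **7.0%** |

1. The count $G_5$ improves on PHOENIX by a factor of 2.8. It is below one CNOT per string on every JW benchmark.
2. It improves on all eleven matched Rustiq entries, by factors of 1.2 to 2.8.
3. Depth is at most the gate count, and each naive 2Q depth in [1] exceeds 93.7% of the naive count. Our mean depth rate is therefore at most 7.5%, against 17.3% for PHOENIX.

We have no per-instance Symphony figures for this suite, so we make no direct numerical comparison with it. We also claim no depth advantage at these sizes over Symphony or the depth mode of Rustiq.

### C. Hardware-aware compilation in diverse ISAs

Table III lists the leading coefficients, which apply when $m$ dominates the additive term.

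**Table III. Two-qubit gates per quartic string.**

| Program | Topology | ISA | HALCYON | Additive term | Lower bound |
|---|---|---|---|---|---|
| Any two-body | all-to-all | CNOT | 1/2 | $O(n^{15/4}\log n)$ | 1/3 |
| UCCSD | line | CNOT | 1/2 | $O(n^3)$ | 1/3 |
| UCCSD | line | SU(4) | 1/4 | $O(n^3)$ | 1/6 |

Mapping to heavy-hex multiplies the CNOT count of PHOENIX by 2.83 on average [1]. Theorem 2 applies to any device that contains a path of $n$ qubits, and its routing affects only the additive term. When $o,v=\Theta(n)$, Theorem 4 also shows that its depth has optimal order, since a layer holds at most $n/2$ gates. These statements are asymptotic and do not give heavy-hex counts for Table I.

### D. Algorithmic error analysis

All constructions implement their product exactly. The standard first-order Trotter bound $\frac12\sum_{j<k}|\theta_j\theta_k|\,\|[P_j,P_k]\|$ [17] does not depend on the order, so it is unchanged. The actual error does depend on the order, and we have not evaluated it.

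Theorems 1 and 2 and the $G_5$ circuit interleave strings of different excitations, so they conserve particle number only up to this error. The $G_9$ circuit applies the commuting strings of each excitation together. With the usual UCCSD angles, it is an exact product of excitation unitaries and conserves particle number and spin projection.

## VI. Conclusion and Outlook

For UCCSD, an explicit schedule improves substantially on the published counts of PHOENIX and on the matched counts of Rustiq. For every two-body program with $m\gg n^{15/4}\log n$, the best Pauli network asymptotically uses between one third and one half of a CNOT per string.

Closing this gap remains open. The lower bounds concern Pauli networks only, and do not cover circuits with non-Clifford changes of basis, such as low-rank factorizations [18]. Sparse programs and QAOA are not improved here. Adding hubs and short kernels as moves in a greedy compiler may carry some of the savings over to sparse chemistry programs.
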